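\documentclass[a4paper,11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\title{Optimal vertex cover kernels for modulators to quasi-forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\VC}{\textsc{vertex cover}\xspace}
\newcommand{\IS}{\textsc{independent set}\xspace}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Conf}[2]{\mathrm{Conf}_{#1}(#2)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}

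\begin{document}

\maketitle

\begin{abstract}
We determine the exponent of the best possible kernel size for \VC parameterized by a modulator $X$ to a $d$-quasi-forest, i.e., a graph whose connected components each have a feedback vertex set of size at most $d$. Hols and Kratsch [IPEC 2017] gave a kernel with $\Oh(|X|^{3d+9})$ vertices, and later work lowers this to $\Oh(|X|^{3d+6})$. We give a deterministic kernel with $\Oh(|X|^{d+2})$ vertices \emph{and edges} for every $d\geq 0$. This matches the known lower bound, which excludes $\Oh(|X|^{d+2-\epsilon})$ bits unless \containment. In particular, \VC has a kernel with a quadratic number of edges when parameterized by a feedback vertex set, improving the cubic kernel of Jansen and Bodlaender.

For modulators to $d$-quasi-bipartite and $d$-quasi-integral graphs we obtain kernels of size $|X|^{d+\Oh(1)}$ and $|X|^{2d+\Oh(1)}$, where the exponents are optimal up to the additive constant. We also show that the size of minimal blocking sets does not determine the exponent in general: there is a hereditary class with minimal blocking sets of size at most three whose optimal exponent is four.
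\end{abstract}

\section{Introduction}

Much of the work on kernelization for \VC concerns parameters that are smaller than the solution size. Typically the input comes with a \emph{modulator}, a vertex set $X$ such that $G-X$ lies in a class on which the problem is easy, and the goal is an equivalent instance of size polynomial in $|X|$. The existence of such kernels is by now well understood. Their best possible size is not.

Jansen and Bodlaender~\cite{JansenB13} began this line of work with a kernel with $\Oh(|X|^3)$ vertices for modulators to forests. Majumdar et al.~\cite{MajumdarRS18} obtained $\Oh(|X|^5)$ vertices for modulators to maximum degree two, and Fomin and Str{\o}mme~\cite{FominS16} obtained $\Oh(|X|^{12})$ vertices for modulators to pseudoforests. Hols and Kratsch~\cite{HolsK17} covered all these classes by $d$-quasi-forests and gave a kernel with $\Oh(|X|^{3d+9})$ vertices. Their key result is that a minimal \emph{blocking set} of a $d$-quasi-forest, i.e., a minimal vertex set meeting all maximum independent sets, has at most $d+2$ vertices. They use it to bound the number of components of $G-X$. Then they move a feedback vertex set of each component to $X$ and call the kernel for forests. Hols, Kratsch and Pieterse~\cite[Theorem~3]{HolsKP22} later reduced the number of components to $\Oh(|X|^{d+2})$. This gives $\Oh(|X|^{3d+6})$ vertices, which is the best bound that we are aware of.

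On the other hand, kernels with $\Oh(|X|^{d+2-\epsilon})$ bits do not exist unless \containment~\cite{MajumdarRS18,HolsK17,HolsKP22}. Hols and Kratsch ask whether their lower bounds can be matched, and in particular whether size $\Oh(|X|^2)$ is possible for forests. A better kernel for forests would not settle the general case: after the modulator has grown to size $|X|^{d+2}$, even a quadratic kernel leaves the exponent $2d+4$.

\subparagraph{Our work.}
We show that the lower bound is tight for every $d\geq 0$: there is a kernel with $\Oh(|X|^{d+2})$ vertices and edges (Section~\ref{section::d_forest}). Thus the optimal exponent is two for forests, and three for pseudoforests and for graphs of maximum degree two. The kernelization is deterministic, returns a minor of the input graph, and never enlarges the modulator.

Instead of components, we delete \emph{edges} at the modulator. An edge $\{x,y\}$ is redundant if every maximum independent set of $G-N[x]$ contains a neighbor of $y$. We find such edges by two applications of Hall's theorem. After the first, deleting the neighbors of $x$ from a component of $G-X$ lowers the bound on its minimal blocking sets from $d+2$ to $d+1$, with only $\Oh(|X|)$ exceptional components. The second matches the other components adjacent to $x$ to subsets of $X$ of size at most $d+1$. So $x$ keeps $\Oh(|X|^{d+1})$ neighbors. Finally, each component shrinks to a size linear in its number of edges to $X$.

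The edge reduction also works for the other two classes of Hols and Kratsch, the $d$-quasi-bipartite and the $d$-quasi-integral graphs. There it leaves $\Oh(|X|^{d+2})$ and $\Oh(|X|^{2d+2})$ edges at the modulator, and we obtain deterministic kernels of size $|X|^{d+\Oh(1)}$ and $|X|^{2d+\Oh(1)}$ (Section~\ref{section::other}). The earlier approach multiplies $d$ by the degree of a matroid-based kernel. Our dependence on $d$ is optimal, but we do not determine the exact exponents for these two classes.

In view of these results one might expect that minimal blocking sets of size at most $b$ always allow kernels of size $|X|^{b+o(1)}$, at least for hereditary classes of bounded treewidth. We disprove this at the end of Section~\ref{section::other}, assuming $\mathsf{NP\nsubseteq coNP/poly}$.

\subparagraph{Related work.}
Polynomial kernels exist for modulators to bounded treedepth~\cite{BougeretS19} and to bounded elimination distance to forests or bipartite graphs~\cite{HolsKP22}. Bougeret, Jansen and Sau~\cite{BougeretJS22} characterized the minor-closed classes with polynomial kernels as those of bounded bridge-depth. These results cover $d$-quasi-forests, but with larger exponents. Ghazy, Greilhuber and Hartmann~\cite{GhazyGH26} extend the lower bounds from blocking sets to minor deletion problems. Kernels for modulators to bipartite graphs rest on the matroid tools of Kratsch and Wahlstr\"om~\cite{KratschW20}, which Koana and Kumabe~\cite{KoanaK26} recently derandomized. We need these tools only in Section~\ref{section::other}.

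Several of our ingredients have precursors. Conflicts, and the deletion of modulator vertices with many conflicts, are from~\cite{JansenB13}. Matching components to small subsets of $X$ is from~\cite{HolsKP22}. Lemma~\ref{lemma::blocking} recasts the blocking set argument of~\cite{HolsK17}. Edge deletion rules for \VC go back to Butz, Hammer and Haussmann~\cite{ButzHH85}. Our Reduction Rule~\ref{rule::edge} is an algorithmic form of an inequality of Sur\'anyi~\cite{Suranyi75} (see~\cite[Chapter~12]{LovaszP86}): in an $\alpha$-critical graph without isolated vertices, every vertex of an independent set $A$ has degree at most $|N(A)|-|A|+1$.

\section{Preliminaries and notation}\label{section::notation}

\subparagraph{Graphs.}
Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$ and $\alpha(G)$ for its independence number. For $A\subseteq V(G)$, the sets $N(A)$ and $N[A]$ are the open and closed neighborhoods. A set $B$ is \emph{blocking} if $\alpha(G-B)<\alpha(G)$. Minimality always refers to inclusion. A graph is a \emph{$d$-quasi-forest}, or \emph{$d$-quasi-bipartite}, if each component can be turned into a forest, or into a bipartite graph, by deleting at most $d$ vertices. The $d$-quasi-forests are closed under taking minors.

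The \emph{defect} of $G$ is $\df(G)=|G|-2\alpha(G)$. The \emph{surplus} $\sigma(G)\geq 0$ is the maximum of $|A|-|N(A)|$ over all independent sets $A$, including the empty set. Both are additive over components. A maximum independent set $I$ satisfies $|I|-\sigma(G)\leq |N(I)|\leq |G|-|I|$, so
\begin{equation}\label{eq::surplus}
 2\alpha(G)\leq |G|+\sigma(G).
\end{equation}

We work with \IS, where an instance $(G,X,k)$ asks whether $\alpha(G)\geq k$. Replacing $k$ by $|G|-k$ translates all results to \VC.

\subparagraph{Linear programming.}
Let $\LP(G)$ be the maximum of $\sum_v x_v$ over all $x\in[0,1]^{V(G)}$ with $x_u+x_v\leq1$ for every edge $\{u,v\}$. It is attained with all $x_v\in\{0,\frac12,1\}$. The \emph{gap} of $G$ is the integer $\gamma(G)=2(\LP(G)-\alpha(G))\geq0$. It is additive over components, and $\df(G)\leq\gamma(G)$ because $\LP(G)\geq|G|/2$.

Let $\G_\delta$ be the class of graphs whose components each have gap at most $\delta$. The \emph{$d$-quasi-integral} graphs of~\cite{HolsK17} are exactly those in $\G_{2d}$. Every $d$-quasi-bipartite graph, and so every $d$-quasi-forest, lies in $\G_d$. Indeed, take an optimum half-integral solution on a component, and let $V_i$ be the set of vertices of value $i$. Then $V_{1/2}$ contains an independent set of size at least $(|V_{1/2}|-d)/2$, and adding $V_1$ keeps it independent.

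One can decide whether $\alpha(G)\geq a$ in time $2^{\Oh(\max\{0,\LP(G)-a\})}|G|^{\Oh(1)}$~\cite{LokshtanovNRRS14}. Deleting vertices does not increase $\LP$. Hence, for fixed $\delta$ and a graph $K$ of gap at most $\delta$, we can in polynomial time compute $\alpha(K)$, test whether a given set is blocking in $K$, and find a maximum independent set of $K$.

\subparagraph{Hall violators.}
In a bipartite graph with sides $L$ and $R$, a \emph{violator} is a set $A\subseteq L$ with $|N(A)|<|A|$. By Hall's theorem, the minimal violators are the minimal subsets of $L$ that cannot be matched into $R$. So one can be found in polynomial time if it exists. If $A$ is a minimal violator, then $|N(A')|\geq|A'|$ for every $A'\subsetneq A$, and therefore
\begin{equation}\label{eq::hall}
 |N(A)\setminus N(A')|<|A\setminus A'| \qquad\text{for all } A'\subsetneq A.
\end{equation}
Moreover, $N(A)$ can be matched into $A$, since a matching of all but one vertex of $A$ uses up $N(A)$.

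\section{Vertex Cover parameterized by a modulator to a $d$-quasi-forest}\label{section::d_forest}

In this section we prove the optimal kernel for $d$-quasi-forests. We first bound the number of edges between $X$ and $G-X$. This part is needed again in Section~\ref{section::other}, so for now we only assume that $G-X\in\G_\delta$ for a fixed integer $\delta\geq0$. Afterwards we specialize to $d$-quasi-forests and shrink the components.

A rule is applied only when no earlier rule is applicable, and it is \emph{safe} if it yields an equivalent instance. Vertices deleted from $G$ are also removed from $X$. We let $\ell=\max\{2,|X|\}$, where $X$ is the modulator of the input. No rule adds vertices to $X$, so $|X|\leq\ell$ throughout.

\begin{definition}[Conflicts, cf.~\cite{JansenB13}]
For an induced subgraph $F$ of $G$ and a set $S\subseteq V(G)\setminus V(F)$, let $\Conf{F}{S}=\alpha(F)-\alpha(F-N(S))$. We write $\Conf{F}{u}$ when $S=\{u\}$.
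\end{definition}

Call an independent set $A$ \emph{deficient} if $|N(A)|<|A|$. The following facts are standard (cf.~\cite{NemhauserT75,LevitM12}); we include the short proof.

\begin{lemma}\label{lemma::deficient}
A minimal deficient set $A$ of a graph $G$ is contained in every maximum independent set, and $N(A)$ can be matched into $A$. Given $U\subseteq V(G)$, we can in polynomial time find a minimal deficient set inside $U$, or decide that there is none.
\end{lemma}

\begin{proof}
Consider the bipartite graph that joins each $u\in U$ to copies of its neighbors in $G$. For $A\subseteq U$, let $\Gamma(A)=\bigcup_{a\in A}N(a)$. If $A$ is a violator, then so is the independent set $A'=A\setminus\Gamma(A)$, because $\Gamma(A')\subseteq\Gamma(A)\setminus A$. Hence the minimal violators are exactly the minimal deficient sets inside $U$. This gives the algorithm and the matching.

Suppose that a maximum independent set $I$ does not contain $A$. By~\eqref{eq::hall},
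\[
 |I\cap N(A)|\leq|N(A)\setminus N(A\cap I)|<|A\setminus I|.
\]
Thus $(I\setminus N(A))\cup A$ is a larger independent set, a contradiction.
\end{proof}

All our edge deletions are justified by the next lemma.

\begin{lemma}\label{lemma::edge}
Let $\{u,v\}$ be an edge of $G$. If every maximum independent set of $G-N[u]$ contains a neighbor of $v$, then deleting this edge does not change $\alpha(G)$.
\end{lemma}

\begin{proof}
Otherwise, the graph without the edge has an independent set $I$ of size $\alpha(G)+1$, and $u,v\in I$. The set $I\setminus\{u,v\}$ is independent in $G-N[u]$ and contains no neighbor of $v$. It is maximum there, because its size is $\alpha(G)-1\geq\alpha(G-N[u])$. This contradicts the assumption.
\end{proof}

We can now state the first three rules. The third is applied \emph{at} a vertex $u$. For the moment we use it only at vertices of $X$.

\begin{redrule}\label{rule::component}
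If a component $K$ of $G-X$ has no neighbor in $X$, then delete $K$ and decrease $k$ by $\alpha(K)$.
\end{redrule}

\begin{redrule}\label{rule::crown}
If $G$ has a minimal deficient set $A$ disjoint from $X$, then delete $N[A]$ and decrease $k$ by $|A|$.
\end{redrule}

\begin{redrule}\label{rule::edge}
If $G-N[u]$ has a minimal deficient set $A$ disjoint from $X$, then delete one edge $\{u,v\}$ with $v\in N_G(A)$.
\end{redrule}

\begin{lemma}\label{lemma::safe123}
Reduction Rules~\ref{rule::component}--\ref{rule::edge} are safe, the third at any vertex $u$. They preserve $G-X\in\G_\delta$, the third provided that $u\in X$.
\end{lemma}

\begin{proof}
Rule~\ref{rule::component} is clearly safe, and Rule~\ref{rule::crown} is safe by Lemma~\ref{lemma::deficient}. In Rule~\ref{rule::edge}, the set $A$ is not deficient in $G$, since Rule~\ref{rule::crown} is not applicable. So it has a neighbor $v\in N[u]$, and $v\neq u$ because $A$ avoids $N(u)$. By Lemma~\ref{lemma::deficient}, every maximum independent set of $G-N[u]$ contains $A$, and hence a neighbor of $v$. Now Lemma~\ref{lemma::edge} applies.

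For the second claim, only Rule~\ref{rule::crown} needs an argument. Let $K$ be a component of $G-X$ and let $A_K=A\cap V(K)$. The rule turns $K$ into $K^\circ=K-N_K[A_K]$. The matching of Lemma~\ref{lemma::deficient} matches $N_K(A_K)$ into $A_K$, so $\alpha(K)\leq\alpha(K^\circ)+|A_K|$. Giving value $1$ to $A_K$ and $0$ to its neighbors shows that $\LP(K)\geq\LP(K^\circ)+|A_K|$. Thus $\gamma(K^\circ)\leq\gamma(K)\leq\delta$, and every component of $K^\circ$ has gap at most $\delta$.
\end{proof}

Once Rule~\ref{rule::edge} is exhausted at $u$, many neighbors of $u$ force many conflicts.

\begin{lemma}\label{lemma::conflicts}
Let $F$ be an induced subgraph of $G-X$ and let $u\notin V(F)$. Let $P\subseteq V(G)\setminus V(F)$ contain $u$ and $N(V(F))$. Then the following hold.
\begin{enumerate}
 \item[(i)] $|N(u)\cap V(F)|\leq\df(F)+2\,\Conf{F}{u}+\sigma(F-N(u))$.
 \item[(ii)] If Reduction Rule~\ref{rule::edge} is not applicable at $u$, then $\sigma(F-N(u))\leq|P|$.
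 \item[(iii)] If $\Conf{F}{u}\geq|P|$, then $\alpha(G-u)=\alpha(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying~\eqref{eq::surplus} to $F-N(u)$ gives
\[
 2\alpha(F)-2\,\Conf{F}{u}\leq|F|-|N(u)\cap V(F)|+\sigma(F-N(u)),
\]
which is (i). For (ii), an independent set $A$ of $F-N(u)$ has at least $|A|$ neighbors in $G-N[u]$, and at most $|P|$ of them lie outside $F-N(u)$. For (iii), an independent set containing $u$ has at most $\alpha(F-N(u))+|P|\leq\alpha(F)$ vertices in $V(F)\cup P$. We can replace these by a maximum independent set of $F$.
\end{proof}

Fix $x\in X$. For a component $K$ of $G-X$ that contains a neighbor of $x$, write $K_x=K-N(x)$. We call $K$ \emph{tame} for $x$ if $\alpha(K_x)=\alpha(K)$ and $\sigma(K_x)=0$, and \emph{wild} for $x$ otherwise. Both conditions can be tested in polynomial time. The wild components are handled by counting.

\begin{redrule}\label{rule::wild}
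If $x\in X$ has at least $(2\delta+4)|X|$ neighbors in components that are wild for $x$, then delete $x$.
\end{redrule}

\begin{lemma}\label{lemma::wild}
Reduction Rule~\ref{rule::wild} is safe.
\end{lemma}

\begin{proof}
A wild component $K$ has $\df(K)\leq\delta$ and $\Conf{K}{x}+\sigma(K_x)\geq1$. By Lemma~\ref{lemma::conflicts}(i), it contains at most $(\delta+2)(\Conf{K}{x}+\sigma(K_x))$ neighbors of $x$. Let $H=G-X$. Summing over the wild components and using Lemma~\ref{lemma::conflicts}(ii) with $F=H$ and $P=X$, we get
\[
 (2\delta+4)|X|\leq(\delta+2)\bigl(\Conf{H}{x}+\sigma(H-N(x))\bigr)\leq(\delta+2)\bigl(\Conf{H}{x}+|X|\bigr).
\]
Hence $\Conf{H}{x}\geq|X|$, and Lemma~\ref{lemma::conflicts}(iii) applies.
\end{proof}

For the tame components we need a bound on minimal blocking sets in terms of the defect.

\begin{lemma}\label{lemma::blocking}
If $\sigma(F)=0$, then every minimal blocking set $B$ of $F$ has size at most $\df(F)+2$.
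\end{lemma}

\begin{proof}
For each $b\in B$ there is a maximum independent set $I_b$ of $F$ with $I_b\cap B=\{b\}$. So $\alpha(F-B)=\alpha(F)-1$, and each $I_b\setminus\{b\}$ is a maximum independent set of $F-B$. Suppose that $F-B$ has a minimal deficient set $A$. By Lemma~\ref{lemma::deficient} it lies in every $I_b$, so it has no neighbor in $B$. Then $A$ is deficient in $F$, contradicting $\sigma(F)=0$. Thus $\sigma(F-B)=0$, and~\eqref{eq::surplus} gives $2\alpha(F)-2\leq|F|-|B|$.
\end{proof}

Call a nonempty set $Q\subseteq X\setminus N[x]$ a \emph{chunk} for $x$ if $|Q|\leq\delta+1$. It is crucial that this bound is $\delta+1$ rather than $\delta+2$.

\begin{lemma}\label{lemma::tame}
Let $K$ be tame for $x$. Then $K$ contains at most $\delta$ neighbors of $x$. Moreover, every set $S\subseteq X\setminus N[x]$ with $\Conf{K_x}{S}>0$ contains a chunk $Q$ with $\Conf{K_x}{Q}>0$.
\end{lemma}

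\begin{proof}
Let $j\geq1$ be the number of neighbors of $x$ in $K$. Since $\alpha(K_x)=\alpha(K)$, we have $\df(K_x)=\df(K)-j\leq\delta-j$. Since $\sigma(K_x)=0$, we have $\df(K_x)\geq0$ by~\eqref{eq::surplus}. So $j\leq\delta$.

The set $N(S)\cap V(K_x)$ contains a minimal blocking set $B$ of $K_x$. By Lemma~\ref{lemma::blocking}, we have $|B|\leq\delta-j+2\leq\delta+1$. Form $Q$ by choosing one neighbor in $S$ for each vertex of $B$.
\end{proof}

Let $\mathcal{B}_x$ be the bipartite graph whose side $L$ consists of the components that are tame for $x$ and whose side $R$ consists of the chunks for $x$. A component $K$ is adjacent to a chunk $Q$ if $\Conf{K_x}{Q}>0$. This holds exactly if $N(Q\cup\{x\})\cap V(K)$ is blocking in $K$, so $\mathcal{B}_x$ can be computed in polynomial time.

\begin{redrule}\label{rule::tame}
If $\mathcal{B}_x$ has a minimal violator $\K$ for some $x\in X$, then delete one edge of $G$ between $x$ and a component in $\K$.
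\end{redrule}

\begin{lemma}\label{lemma::safetame}
Reduction Rule~\ref{rule::tame} is safe.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set of $G-N[x]$. We claim that $|I\cap V(K_x)|=\alpha(K_x)$ for all $K\in\K$. Let $\K'$ be the set of components in $\K$ for which this holds, and suppose that $\K'\neq\K$.

Let $\mathcal{Q}$ be the set of chunks that are contained in $I$ and adjacent in $\mathcal{B}_x$ to a member of $\K$. No such chunk is adjacent to a member $K$ of $\K'$, because $I\cap V(K_x)$ is a maximum independent set of $K_x$ that avoids its neighbors. By~\eqref{eq::hall} we therefore have $|\mathcal{Q}|<|\K\setminus\K'|$.

Remove from $I$ one vertex of each chunk in $\mathcal{Q}$, and let $S$ be what remains of $I\cap X$. Then $S$ contains no chunk adjacent to a member of $\K$. By Lemma~\ref{lemma::tame}, we have $\Conf{K_x}{S}=0$ for all $K\in\K$. So for each $K\in\K\setminus\K'$ we can replace $I\cap V(K_x)$ by a maximum independent set of $K_x$ that avoids $N(S)$. The result is independent in $G-N[x]$. It has size at least $|I|-|\mathcal{Q}|+|\K\setminus\K'|>|I|$, a contradiction. This proves the claim.

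Now let $\{x,y\}$ be the deleted edge, where $y\in V(K)$ and $K\in\K$. Since $K$ is tame, $I\cap V(K_x)$ is a maximum independent set of $K$. It does not contain $y$, so it contains a neighbor of $y$. As $I$ was arbitrary, Lemma~\ref{lemma::edge} applies.
\end{proof}

Rules~\ref{rule::wild} and~\ref{rule::tame} do not change $G-X$. When they are exhausted, we have the desired bound.

\begin{lemma}\label{lemma::degree}
Let $G-X\in\G_\delta$. If Reduction Rules~\ref{rule::component}--\ref{rule::tame} are not applicable, with Rule~\ref{rule::edge} restricted to vertices of $X$, then there are at most $6(\delta+1)2^{-\delta}\ell^{\delta+2}$ edges between $X$ and $G-X$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and put $\lambda=2^{-\delta}\ell^{\delta+1}$. Since $\ell\geq2$, we have $\ell^i\leq2^{i-1}\lambda$ for $1\leq i\leq\delta+1$. In particular, $x$ has at most $(2\delta+4)\lambda$ neighbors in wild components. As $\mathcal{B}_x$ has no violator, the number of tame components is at most the number of chunks, which is at most
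\[
 \sum_{i=1}^{\delta+1}\frac{\ell^i}{i!}\leq\lambda\sum_{i\geq1}\frac{2^{i-1}}{i!}\leq4\lambda.
\]
Each tame component contains at most $\delta$ neighbors of $x$. Altogether, $x$ has at most $(6\delta+4)\lambda$ neighbors outside $X$. Summing over $x\in X$ gives the bound.
\end{proof}

It remains to shrink the components. From now on, $G-X$ is a $d$-quasi-forest and $\delta=d$. We use Rule~\ref{rule::edge} at \emph{all} vertices, which is possible because deleting edges preserves $d$-quasi-forests. For each component $K$ of the current graph $G-X$, compute a feedback vertex set $Z_K$ of size at most $d$. Let $F_K=K-Z_K$ and $P_K=Z_K\cup N(V(K))$.

\begin{redrule}\label{rule::fvs}
If $z\in Z_K$ has at least $3|P_K|$ neighbors in $F_K$, then delete $z$.
\end{redrule}

\begin{redrule}\label{rule::path}
Let $a,v,w,b$ be a path on four distinct vertices of $G-X$ such that $v$ and $w$ have degree two in $G$, and $a$ and $b$ are not adjacent. Then delete $v$ and $w$, add the edge $\{a,b\}$, and decrease $k$ by one.
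\end{redrule}

\begin{lemma}\label{lemma::safe67}
Reduction Rules~\ref{rule::fvs} and~\ref{rule::path} are safe, and they replace $G-X$ by a minor of itself.
\end{lemma}

\begin{proof}
The forest $F_K$ has defect at most zero. In Rule~\ref{rule::fvs}, parts (i) and (ii) of Lemma~\ref{lemma::conflicts} therefore give $3|P_K|\leq2\,\Conf{F_K}{z}+|P_K|$. By part (iii), deleting $z$ does not change $\alpha(G)$.

Rule~\ref{rule::path} is the usual folding of a path, and amounts to contracting two edges. An independent set of the new graph misses $a$ or $b$, so it extends by $v$ or $w$. Conversely, an independent set of $G$ becomes independent in the new graph after dropping at most one vertex: drop $a$ if it contains both $a$ and $b$, and otherwise drop its vertex in $\{v,w\}$, if any.
\end{proof}

\begin{lemma}\label{lemma::size}
Suppose that none of Reduction Rules~\ref{rule::component}--\ref{rule::path} is applicable. Let $K$ be a component of $G-X$ with $t$ edges to $X$. Then $K$ has $\Oh((d+1)^2t)$ vertices and incident edges.
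\end{lemma}

\begin{proof}
By Rule~\ref{rule::component} we have $t\geq1$. Let $s$ be the number of edges between $F_K$ and $P_K$. Since $|P_K|\leq t+d$, Rule~\ref{rule::fvs} gives
\[
 s\leq t+3d(t+d)\leq3(d+1)^2t.
\]

Every vertex $v$ of degree at most one in $F_K$ has a neighbor in $P_K$. Suppose otherwise. If $v$ is isolated in $G$, then Rule~\ref{rule::component} applies. So $v$ has a unique neighbor $w$ in $G$, and $w$ lies in $F_K$. If $w$ has another neighbor $u$, then $\{v\}$ is deficient in $G-N[u]$, and Rule~\ref{rule::edge} applies at $u$. If not, Rule~\ref{rule::component} applies to $\{v,w\}$.

Call a vertex of $F_K$ \emph{plain} if it has degree two in $F_K$ and no neighbor in $P_K$. At most $s$ vertices of $F_K$ have a neighbor in $P_K$, and they include all leaves. So at most $s$ vertices have degree three or more in $F_K$, and at most $2s$ vertices are not plain. No two plain vertices are adjacent: their other neighbors would be distinct and nonadjacent, as $F_K$ is an induced forest, and Rule~\ref{rule::path} would apply. Suppressing the plain vertices thus gives a forest on at most $2s$ vertices with a different edge for each plain vertex. Hence $|F_K|\leq4s$.

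It follows that $K$ has at most $4s+d$ vertices and at most $4s+s+d^2+t$ incident edges.
\end{proof}

\begin{theorem}\label{theorem::main}
For every fixed $d\geq0$, there is a deterministic polynomial-time algorithm that transforms an instance $(G,X,k)$ of \IS parameterized by a modulator to a $d$-quasi-forest into an equivalent instance $(G',X',k')$ such that $G'$ has $\Oh(\ell^{d+2})$ vertices and edges, where $\ell=\max\{2,|X|\}$. The hidden constant does not depend on $d$. Moreover, $X'\subseteq X$, the graph $G'$ is a minor of $G$, and $G'-X'$ is a minor of $G-X$.
\end{theorem}

\begin{proof}
Apply Reduction Rules~\ref{rule::component}--\ref{rule::path} exhaustively. They are safe by Lemmas~\ref{lemma::safe123}, \ref{lemma::wild}, \ref{lemma::safetame} and~\ref{lemma::safe67}. They only delete vertices and edges, or contract edges outside $X$. So $G-X$ remains a $d$-quasi-forest and lies in $\G_d$. Each application takes polynomial time and decreases the total number of vertices and edges.

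By Lemmas~\ref{lemma::degree} and~\ref{lemma::size}, the final graph has
\[
 \Oh\bigl(\ell^2+(d+1)^3\,2^{-d}\,\ell^{d+2}\bigr)=\Oh(\ell^{d+2})
\]
vertices and edges, where the term $\ell^2$ accounts for $G[X]$. If the final value of $k$ lies outside $\{0,\dots,|G'|+1\}$, replace it by the nearest value in this range.
\end{proof}

For a class closed under disjoint union that contains a graph with a minimal blocking set of size $b$, there is no kernel with $\Oh(|X|^{b-\epsilon})$ bits unless \containment~\cite[Theorem~1]{HolsKP22}. The clique $K_{d+2}$ is a $d$-quasi-forest, and its whole vertex set is a minimal blocking set. So Theorem~\ref{theorem::main} gives the optimal exponent.

\begin{corollary}\label{corollary::main}
For every fixed $d\geq0$, \VC parameterized by a modulator to a $d$-quasi-forest has a kernel with $\Oh(|X|^{d+2})$ vertices and edges, and hence with $\Oh(|X|^{d+2}\log|X|)$ bits. For no $\epsilon>0$ does it have a kernel with $\Oh(|X|^{d+2-\epsilon})$ bits, unless \containment.
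\end{corollary}

Forests are the case $d=0$. Pseudoforests and graphs of maximum degree two form minor-closed classes of $1$-quasi-forests that contain $K_3$. For both, we get kernels with $\Oh(|X|^3)$ vertices and edges, and this exponent is optimal.

\section{Other graph classes with small blocking sets}\label{section::other}

In this section we first treat $d$-quasi-bipartite and $d$-quasi-integral graphs, both through the classes $\G_\delta$. Lemma~\ref{lemma::degree} already bounds the number of edges at the modulator. We then replace each component by a graph whose size is polynomial in its own number of neighbors.

Let $D$ be a digraph with a nonempty set $P$ of sources. An \emph{$(A,B)$-cut} is a vertex set that meets all paths from $A$ to $B$; it may intersect $A$ and $B$. A vertex $v$ \emph{extends} a set $C$ if $v\notin C$ and there are $|C|+1$ vertex-disjoint paths from $P$ to $C\cup\{v\}$. We use the following deterministic versions of two tools from~\cite{KratschW20}. Part~(i) is Theorem~1.5 of~\cite{KoanaK26} for two copies of the gammoid of $(D,P)$, represented by Corollary~1.4 there. Part~(ii) is their Theorem~1.2.

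\begin{proposition}[Koana and Kumabe~\cite{KoanaK26}]\label{proposition::tools}
The following can be computed in deterministic polynomial time.
\begin{enumerate}
 \item[(i)] Given a family $\PP$ of vertex pairs, a subfamily of at most $2|P|^2$ pairs such that for every set $C$ the following holds: if both vertices of some pair in $\PP$ extend $C$, then so do both vertices of some pair in the subfamily.
 \item[(ii)] Given a vertex set $T$ disjoint from $P$, a set $Z\supseteq P\cup T$ of size $\Oh((|P|+|T|)^3)$ that contains a minimum $(A,B)$-cut for all $A\subseteq P$ and $B\subseteq T$.
\end{enumerate}
\end{proposition}

The next lemma is a local form of the \textsc{digraph pair cut} argument of Kratsch and Wahlstr\"om~\cite{KratschW20}.

\begin{lemma}\label{lemma::replace}
Let $F$ be an induced subgraph of $G$ with a perfect matching $M$, whose edges are written as $e=\{i_e,c_e\}$ such that the vertices $i_e$ are pairwise nonadjacent. Let $P\subseteq V(G)\setminus V(F)$ be nonempty and contain $N(V(F))$. In polynomial time we can replace $F$, along with its edges to $P$, by a graph $F'$ with $\Oh(|P|^6)$ vertices and no outside neighbors other than in $P$, such that $\alpha(G)$ decreases by exactly $(|F|-|F'|)/2$.
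\end{lemma}

\begin{proof}
Put $c_u=u$ for $u\in P$. Define a digraph $D$ on $P\cup M$ that has an arc from $a$ to $e\in M\setminus\{a\}$ whenever $c_a$ is adjacent to $i_e$. No arc enters $P$. Let $\PP$ be the family of pairs $\{a,b\}\subseteq P\cup M$ for which $c_a$ and $c_b$ are adjacent. For $C\subseteq P\cup M$, let $R(C)$ be the set of vertices reachable from $P\setminus C$ in $D-C$. Call $C$ \emph{feasible} if $R(C)$ contains no pair of $\PP$. With $G_0=G-V(F)-P$, define
\[
 \mathrm{val}(C)=|P|-|C|+\alpha\bigl(G_0-N(P\setminus C)\bigr).
\]
Note that $\mathrm{val}(C')\geq\mathrm{val}(C)$ whenever $|C'|\leq|C|$ and $P\setminus C'\subseteq P\setminus C$. We claim that
\begin{equation}\label{eq::value}
 \alpha(G)=|M|+\max\{\mathrm{val}(C)\mid C\text{ is feasible}\}.
\end{equation}
Given a feasible $C$, take $c_a$ for all $a\in R(C)$, take $i_e$ for all $e\in M\setminus(R(C)\cup C)$, and add a maximum independent set of $G_0-N(P\setminus C)$. This is an independent set of size $|M|+\mathrm{val}(C)$. Conversely, given an independent set $J$, let $C$ consist of $P\setminus J$ and the edges of $M$ disjoint from $J$. Induction along paths shows that $c_a\in J$ for all $a\in R(C)$. So $C$ is feasible, and $|J|\leq|M|+\mathrm{val}(C)$. This proves~\eqref{eq::value}.

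We first reduce the number of pairs. Let $\PP^*$ be the subfamily from Proposition~\ref{proposition::tools}(i), together with all pairs of $\PP$ inside $P$. Among the sets of maximum value that are feasible for $\PP^*$, choose $C$ with $R(C)$ minimal. Then every $v\in R(C)$ extends $C$. Otherwise, Menger's theorem gives a $(P,C\cup\{v\})$-cut $C'$ with $|C'|\leq|C|$. It satisfies $R(C')\subseteq R(C)\setminus\{v\}$, so it is feasible for $\PP^*$ and has value at least $\mathrm{val}(C)$, contradicting the choice of $C$. Conversely, every vertex that extends $C$ lies in $R(C)$. Hence, if $R(C)$ contained a pair of $\PP$, it would contain a pair of $\PP^*$. So $C$ is feasible for $\PP$, and passing to $\PP^*$ does not change the maximum in~\eqref{eq::value}. From now on, feasibility refers to $\PP^*$.

Let $T$ be the set of the $\Oh(|P|^2)$ elements of $M$ that occur in $\PP^*$, and let $Z$ be the set of size $\Oh(|P|^6)$ from Proposition~\ref{proposition::tools}(ii). For a feasible $C$, the set $C\cap M$ is a $(P\setminus C,\,T\setminus R(C))$-cut. Replace it by a minimum such cut inside $Z$, and call the resulting set $C'$. Then $|C'|\leq|C|$ and $R(C')\cap(P\cup T)\subseteq R(C)$. So $C'$ is feasible and $\mathrm{val}(C')\geq\mathrm{val}(C)$. Thus the maximum is attained by a subset of $Z$.

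Let $D'$ be the digraph on $Z$ with an arc from $a$ to $b\neq a$ whenever $D$ has a path from $a$ to $b$ with no inner vertex in $Z$. For $C\subseteq Z$, the reachable set in $D'$ is $R(C)\cap Z$. Hence $(D',\PP^*)$ has the same maximum value as $(D,\PP)$. Finally, let $F'$ consist of the vertices $i_e,c_e$ for $e\in M\cap Z$. Add the edges $\{i_e,c_e\}$, an edge $\{c_a,i_e\}$ for each arc $(a,e)$ of $D'$, and an edge $\{c_a,c_b\}$ for each pair $\{a,b\}\in\PP^*$. The graph $G[P]$ is unchanged. Applying~\eqref{eq::value} to the new graph shows that $\alpha$ has decreased by $|M|-|M\cap Z|$.
\end{proof}

\begin{theorem}\label{theorem::gap}
For every fixed $\delta\geq0$, \VC parameterized by a modulator to $\G_\delta$ has a deterministic kernel with $\Oh(|X|^{\delta+7})$ vertices and $\Oh(|X|^{\delta+13})$ edges.
\end{theorem}

\begin{proof}
Pass to \IS and apply Reduction Rules~\ref{rule::component}--\ref{rule::tame} exhaustively, using Rule~\ref{rule::edge} only at vertices of $X$. For a component $K$ of $G-X$, let $n_K=|N(V(K))|$. Then $1\leq n_K\leq\ell$, and $\sum_K n_K=\Oh(\ell^{\delta+2})$ by Lemma~\ref{lemma::degree}. Since Rule~\ref{rule::crown} is not applicable, $\sigma(K)\leq n_K$.

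Compute a maximum independent set $I$ of $K$. By the deficiency form of Hall's theorem, there is a matching $M$ between $I$ and $V(K)\setminus I$ that misses at most $\sigma(K)$ vertices of $I$. Let $F$ be the subgraph induced by the matched vertices. Then
\[
 |K|-|F|\leq\df(K)+2\sigma(K)\leq\delta+2n_K.
\]
Apply Lemma~\ref{lemma::replace} with $P=N(V(K))\cup(V(K)\setminus V(F))$, which has size $\Oh(n_K)$, and adjust $k$. This affects neither $G[X]$ nor any other component, so we can do it for each component in turn.

The resulting graph $G'$ has $\Oh(\ell+\sum_K n_K^6)=\Oh(\ell^{\delta+7})$ vertices and $\Oh(\ell^2+\sum_K n_K^{12})=\Oh(\ell^{\delta+13})$ edges. We return it with the modulator $V(G')$, and with $k$ restricted as in Theorem~\ref{theorem::main}.
\end{proof}

\begin{corollary}
\VC has deterministic kernels of size $|X|^{d+\Oh(1)}$ for modulators to $d$-quasi-bipartite graphs, and of size $|X|^{2d+\Oh(1)}$ for modulators to $d$-quasi-integral graphs. The constants in the exponents do not depend on $d$.
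\end{corollary}

The known lower bounds for these classes have exponents $d+2$ and $2d+2$~\cite{HolsK17}, so only the additive constants can be improved.

For all classes considered so far, the lower bound comes from the largest minimal blocking set. We now show that this bound is not always tight. The \emph{wheel} consists of a cycle on five vertices, its \emph{rim}, and a \emph{hub} adjacent to the whole rim. Let $\W$ be the hereditary class of graphs whose components are induced subgraphs of the wheel.

\begin{theorem}\label{theorem::wheel}
Minimal blocking sets of graphs in $\W$ have size at most three. \VC parameterized by a modulator to $\W$ has a kernel with $\Oh(|X|^4)$ vertices and edges, but for no $\epsilon>0$ a kernel with $\Oh(|X|^{4-\epsilon})$ bits, unless \containment.
\end{theorem}

\begin{proof}
A minimal blocking set lies in a single component. Every proper induced subgraph of the wheel is a $1$-quasi-forest, so its minimal blocking sets have size at most three~\cite[Theorem~1]{HolsK17}. The wheel itself has the same maximum independent sets as its rim, and hence the same minimal blocking sets. As the wheel is a $2$-quasi-forest, Theorem~\ref{theorem::main} gives the kernel, which we return with the modulator $V(G')$.

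For the lower bound we use OR-cross-composition~\cite{BodlaenderJK14}. It suffices to combine, in polynomial time, $t$ instances of \textsc{3-sat} over the same $s$ variables into one instance with $|X|\leq t^{1/4}s^{\Oh(1)}$ that is positive exactly if some formula is satisfiable. We may assume that each clause has three distinct variables. Choose a prime $p\geq\max\{5,t^{1/4}\}$ with $p=\Oh(t^{1/4})$. Repeating formulas if necessary, index them as $\varphi_{f,e}$, where $e\in\mathbb{F}_p$ and $f$ is a polynomial of degree at most two over $\mathbb{F}_p$. Construct $G$ as follows.
\begin{itemize}
 \item For each $i\in\{0,\dots,4\}$ and $a\in\mathbb{F}_p$, create a \emph{selector} $S_{i,a}$ of two nonadjacent vertices. Join $S_{i,a}$ completely to $S_{i,a'}$ for all $a'\neq a$.
 \item For each $e\in\mathbb{F}_p$, each set $T$ of three variables and each assignment $\tau$ to $T$, create a vertex $v_{e,T,\tau}$. Two such vertices are adjacent if their indices $e$ differ or their assignments disagree on a common variable.
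 \item For each $f$, create a wheel $W_f$ with rim $r_0,\dots,r_4$ in cyclic order. Join $r_i$ to both vertices of $S_{i,f(i)}$. Join the hub to $v_{e,T,\tau}$ whenever $\tau$ falsifies a clause of $\varphi_{f,e}$ on the variables $T$.
\end{itemize}
Let $X$ be the set of vertices outside the wheels, so that $|X|=\Oh(ps^3)$. An independent set contains at most two selector vertices for each $i$, at most one vertex for each $T$, and at most two vertices of each wheel. These bounds sum to $m=10+\binom{s}{3}+2p^3$. We ask whether $\alpha(G)\geq m-1$.

Suppose that $\varphi_{f,e}$ has a satisfying assignment. Take the five selectors $S_{i,f(i)}$, the vertices $v_{e,T,\tau}$ that agree with the assignment, and the hub of $W_f$. Any polynomial $g\neq f$ agrees with $f$ in at most two points. So at least three rim vertices of $W_g$ are still available, and we can take two nonadjacent ones. This gives an independent set of size $m-1$.

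Conversely, let $I$ be a maximum independent set of size at least $m-1$. It contains both or neither of the vertices of each selector, as they have the same neighbors. So it contains a selector $S_{i,a_i}$ for every $i$. Let $f_i$ be the polynomial that takes the values $a_i,a_{i+1},a_{i+2}$ at the points $i,i+1,i+2$, with indices taken modulo five. In $W_{f_i}$, only the triangle formed by $r_{i+3}$, $r_{i+4}$ and the hub is available, so $I$ has at most one vertex there. Since $|I|\geq m-1$, all five polynomials $f_i$ equal one polynomial $f$. Then no rim vertex of $W_f$ is available. Hence $I$ contains the hub of $W_f$ and one vertex $v_{e,T,\tau}$ for every $T$. These vertices share the index $e$ and define an assignment to all variables. None of them is adjacent to the hub, so the assignment satisfies $\varphi_{f,e}$.
\end{proof}

\section{Conclusion}

We have shown that $d+2$ is the optimal exponent for the size of \VC kernels with a modulator to a $d$-quasi-forest. This answers the question of Hols and Kratsch~\cite{HolsK17} for all $d$-quasi-forests, including the case of a feedback vertex set. The optimality concerns the total size. The lower bound does not exclude kernels with fewer vertices, and it would be interesting to know whether $\Oh(|X|)$ vertices suffice for forests.

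For $d$-quasi-bipartite and $d$-quasi-integral graphs, the number of edges at the modulator now matches the lower bounds, but an additive constant remains in the exponent of the total size. It comes entirely from the replacement in Lemma~\ref{lemma::replace}. The first open case is a kernel of quadratic size for modulators to bipartite graphs. Finally, Theorem~\ref{theorem::wheel} shows that minimal blocking sets do not give the optimal exponent for all hereditary classes. We leave open whether they do for all minor-closed classes.

\end{document}
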